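\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dsn}{dsn}
\newcommand{\cart}{\mathbin{\square}}

\title{Stack Layouts of Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stack layout of a graph orders the vertices along a line and splits the edges into crossing-free sets, called stacks. By a 1979 result of Bernhart and Kainen, the Cartesian product of two graphs of bounded stack number has bounded stack number if one factor is bipartite and has bounded degree. The known examples showing that some such assumption is needed have a factor of unbounded degree. We settle the bounded-degree case in the negative: there are graphs with maximum degree at most $7$ and stack number at most $3$ whose Cartesian squares need polynomially many stacks. When one factor has unbounded degree, we determine exactly when the product has bounded stack number. Finally, we determine the stack number of the Hamming graph $K_q^d$, for every even $q$, up to a factor polynomial in $d$. For the $N$-vertex ternary hypercube, we raise the $\Omega(N^{1/9-\varepsilon})$ lower bound of Heath, Leighton, and Rosenberg to $\Omega(N^{0.140})$ and prove an $O(N^{0.211})$ upper bound.
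\end{abstract}

\section{Introduction}

Stack layouts, also known as book embeddings, are a classical way of representing graphs, with applications in VLSI design~\cite{CLR} and in complexity theory~\cite{GKS}. The stack number $\sn(G)$ is at most four for planar graphs~\cite{Yan}, but is unbounded for graphs of maximum degree three~\cite{Mal}. Graph products have been central to its study, both as a way of constructing layouts~\cite{BK,Pup} and as a source of explicit graphs that need many stacks~\cite{DEHMW,EHMNSW,HLR}.

In this paper, we consider the Cartesian product $G\cart H$. Bernhart and Kainen~\cite{BK} showed that $\sn(G\cart H)$ is bounded if both factors have bounded stack number and $G$ is bipartite with bounded degree. The degree assumption is needed, as the product of two stars shows. Dujmovi\'c, Eppstein, Hickingbotham, Morin, and Wood~\cite{DEHMW} proved that bipartiteness is needed too, since the product of a triangulated grid and a star has unbounded stack number. Their argument relies on the star having very large degree. These results leave the following question open.

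\begin{quote}
Is $\sn(G\cart H)$ bounded by a function of the stack numbers and the maximum degrees of $G$ and $H$?
\end{quote}

For queue layouts, the answer to the same question is positive~\cite{Wood}. For the strong product it is negative, by a theorem of Eppstein et al.~\cite{EHMNSW} on $P_n\boxtimes P_n\boxtimes P_n$. As they point out, however, the stack number of their example becomes bounded when either strong product is replaced by a Cartesian one.

Products with many factors were studied by Heath, Leighton, and Rosenberg~\cite{HLR}. They proved that the ternary hypercube $K_3^d$, which has $N=3^d$ vertices, needs $\Omega(N^{1/9-\varepsilon})$ stacks for every $\varepsilon>0$. The best upper bound we are aware of is $O(\sqrt{N\log N})$, which follows from a general result of Malitz~\cite{Mal}.

\paragraph{Our contributions.} We obtain the following results.

\begin{itemize}
\item In Section~\ref{se:bounded}, we answer the question above in the negative. We construct graphs $G$ with maximum degree at most $7$ and stack number at most $3$ such that $\sn(G\cart G)$ grows polynomially in the size of $G$ (Theorem~\ref{th:main}).

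\item In Section~\ref{se:unbounded}, we treat the case in which one factor has unbounded degree. There the condition of Bernhart and Kainen on the other factor is also necessary, up to replacing vertices with cliques of bounded size (Theorem~\ref{th:stars} and Corollary~\ref{co:classes}).

\item In Section~\ref{se:hamming}, we study Hamming graphs. For every even $q\ge4$, the stack number of $K_q^d$ is $(q/2)^{d/3}$ up to a factor polynomial in $d$ (Theorem~\ref{th:hamming}). For odd $q$ our bounds do not match, but for $q=3$ they improve both bounds quoted above (Corollary~\ref{co:ternary}).
\end{itemize}

\paragraph{Remarks.} Triangles were already used to bound the stack number from below in~\cite{EHMNSW,HLR}. In particular, Lemma~\ref{le:blocks}(b) follows from the result of Eppstein et al.~\cite{EHMNSW} that $s$ stacks accommodate at most $s^3$ vertex-disjoint, pairwise intersecting triangles; we include its short proof. Our construction starts from the monotone expanders of Bourgain and Yehudayoff~\cite{BY}, in the form given by Dujmovi\'c, Sidiropoulos, and Wood~\cite{DSW}. Section~\ref{se:unbounded} refines the Ramsey-type arguments of~\cite{DEHMW} and of Hlin\v{e}n\'y and Straka~\cite{HS}. The upper bound in Section~\ref{se:hamming} follows~\cite{EHMNSW} in using orders with short common subsequences; our orders are an integer version of those of Beame, Blais, and Huynh-Ngoc~\cite{BBH}.

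\section{Preliminaries}

All graphs are finite, simple, and non-empty. We write $[k]=\{1,\dots,k\}$, and logarithms are to base $2$. The \emph{Cartesian product} $G\cart H$ has vertex set $V(G)\times V(H)$; two vertices are adjacent if they agree in one coordinate and are adjacent in the other. The \emph{Hamming graph} $K_q^d$ is the Cartesian product of $d$ copies of $K_q$. The graph $Q\boxtimes K_c$ has vertex set $V(Q)\times[c]$; two distinct vertices are adjacent if their first coordinates are equal or adjacent.

Given a linear order $\prec$ of the vertices, edges $uv$ and $u'v'$ \emph{cross} if, up to renaming, $u\prec u'\prec v\prec v'$. An \emph{$s$-stack layout} consists of such an order and a partition of the edges into $s$ \emph{stacks}, none of which contains two crossing edges. The \emph{stack number} $\sn(G)$ is the least $s$ for which $G$ has an $s$-stack layout. We denote by $\dsn(G)$ the least such $s$ when every stack must be a matching. By Vizing's theorem, $\dsn(G)\le(\Delta+1)\sn(G)$ if $G$ has maximum degree $\Delta$.

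\begin{observation}\label{ob:reverse}
Let $I$ and $J$ be disjoint intervals of $\prec$. Two vertex-disjoint edges between $I$ and $J$ cross if and only if their ends appear in the same order in $I$ and in $J$.
\end{observation}

In our lower bounds, we cut the vertex order into intervals, called \emph{blocks}. The \emph{block graph} has the blocks as its vertices, and two blocks are adjacent if some edge joins them. A triangle is \emph{spread} if its vertices lie in three different blocks.

\begin{lemma}\label{le:blocks}
Suppose that the order of an $s$-stack layout is cut into $b$ blocks. Then:
\begin{enumerate}
\item[(a)] the block graph has at most $2sb$ edges; and
\item[(b)] every family of vertex-disjoint spread triangles has at most $s^3b$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges of the block graph that come from one stack do not cross in the order of the blocks. They thus form an outerplanar graph, which has at most $2b$ edges. This proves (a).

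For (b), label each spread triangle $u\prec v\prec w$ with the block $I$ of $v$ and with the stacks of $uv$, $vw$, and $uw$. There are at most $s^3b$ labels. Suppose that two vertex-disjoint triangles $uvw$ and $u'v'w'$ have the same label, where $u\prec u'$. Then $u,u'$ precede $I$ and $w,w'$ follow $I$. Three applications of Observation~\ref{ob:reverse} give $v'\prec v$, then $w\prec w'$, and then $u'\prec u$, a contradiction.
\end{proof}

We also need two standard facts about graphs viewed as topological spaces; see~\cite[Chapter~1]{Hat}.
\begin{enumerate}
\item[(T1)] Freely homotopic closed walks that are not contractible have the same cyclic reduction, obtained by repeatedly deleting backtracks. In particular, some vertex lies on all of them.
\item[(T2)] If a continuous map between connected graphs sends every closed walk to a contractible one, then it lifts to the universal cover of the target, which is a tree.
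\end{enumerate}

\section{Factors of Bounded Degree}\label{se:bounded}

Our main result is the following.

\begin{theorem}\label{th:main}
There exist a constant $\gamma>0$ and infinitely many graphs $G$ with maximum degree at most $7$ and $\sn(G)\le3$ such that $\sn(G\cart G)\ge |V(G)|^{\gamma}$.
\end{theorem}

The graph $G$ consists of $n$ copies of an expander, called layers, joined by triangulated strips. In a layout with few stacks, few triangles are spread. We show that this forces all the layers of a typical copy of $G$ to use essentially the same blocks. In $G\cart G$ this happens in both directions, so a typical block must have about $n^2$ vertices. We reach a contradiction by choosing smaller blocks.

\subsection{The Construction}

A matching between two linearly ordered sets is \emph{monotone} if it is order-preserving. We use the following result~\cite[Theorem~2]{DSW}; the graphs constructed there expand on both sides by~\cite[Lemma~9]{DSW}.

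\begin{theorem}[Dujmovi\'c, Sidiropoulos, and Wood~\cite{DSW}]\label{th:expander}
There is an $\varepsilon>0$ such that, for infinitely many $r$, there is a bipartite graph $Y$ with linearly ordered sides $U$ and $W$, both of size $r$, with the following properties. The edges of $Y$ are partitioned into three monotone matchings $M_0,M_1,M_2$. Moreover, every subset $S$ of one side with $|S|\le r/2$ has at least $(1+\varepsilon)|S|$ neighbors.
\end{theorem}

Take such a graph $Y$ with $r$ sufficiently large. All constants below are independent of $r$. Let $X$ be obtained from $Y$ by replacing each edge $e=uw$ of $M_1\cup M_2$, where $u\in U$, with a path $(u,u_e,w_e,w)$. The vertices of $Y$ are \emph{old} and the other ones are \emph{new}. Let $m=|V(X)|$. Since $X$ has maximum degree at most $3$, a ball of radius $\rho$ in $X$ has at most $3^{\rho+1}$ vertices. A \emph{separator} of $X$ is a vertex set whose removal leaves no component with more than $m/2$ vertices.

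\begin{lemma}\label{le:X}
The graph $X$ has the following properties.
\begin{enumerate}
\item[(a)] It is bipartite and $\dsn(X)\le3$.
\item[(b)] For every $\delta>0$, there is a positive integer $\rho(\delta)$ such that any two sets of at least $\delta m$ vertices are at distance at most $\rho(\delta)$.
\item[(c)] There is a constant $\beta\in(0,1/8)$ such that every separator has at least $\beta m$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $i=1,2$, let $U_i=\{u_e:e\in M_i\}$ and $W_i=\{w_e:e\in M_i\}$. Both sets inherit the linear order of the monotone matching $M_i$. List the six sets in the order $U,U_1,W_1,W,W_2,U_2$, reversing every second one. Every edge joins a reversed and a non-reversed set, hence $X$ is bipartite. By Observation~\ref{ob:reverse}, edges between the same two sets do not cross. Use one stack for the pairs $UU_1$, $W_1W$, $W_2U_2$, one for the pairs $U_1W_1$, $WW_2$, $UU_2$, and one for the pair $UW$. The pairs in each stack are disjoint and do not alternate, so each stack is a crossing-free matching.

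(b) Let $S$ have at least $\delta m\ge2\delta r$ vertices. Replace each new vertex of $S$ with its old neighbor. This map is at most three-to-one, so its image $S'$ has at least $\delta r/3$ vertices on one side of $Y$. Starting from these vertices, repeatedly pass to the neighborhood in $Y$. The size grows by a factor of at least $1+\varepsilon$ until it exceeds $r/2$. It then stays above $r/2$, since $(1+\varepsilon)\lfloor r/2\rfloor>r/2$. Thus, if $(1+\varepsilon)^j\delta/3>1/2$, more than half of $U$ is within distance $j+1$ of $S'$ in $Y$. Any two such subsets of $U$ intersect. Hence we can take $\rho(\delta)=3(2j+2)+2$.

(c) Let $\rho_0=\rho(1/8)$ and $\beta=3^{-\rho_0-1}/8$. Suppose that $Z$ is a separator with $|Z|<\beta m$. Some union $S$ of components of $X-Z$ satisfies $m/4\le|S|\le m/2$. At most $m/8$ vertices are within distance $\rho_0$ of $Z$. Hence at least $m/8$ vertices of $S$ are at distance more than $\rho_0$ from $V(X)\setminus S$, contradicting (b).
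\end{proof}

We set
\[
k=\lfloor m^{1/4}\rfloor,\qquad n=k^2,\qquad F=k^3.
\]
The graph $G$ has one path, called a \emph{row}, for each $x\in V(X)$. If $x$ is new, its row is $(x,1),(x,2),\dots,(x,n)$. If $x$ is old, its row is $(x,1),(x,\frac32),(x,2),\dots,(x,n)$. For every $xy\in E(X)$ and $p\in[n]$, we add the edge $(x,p)(y,p)$. Thus each \emph{layer} $V(X)\times\{p\}$ with $p\in[n]$ carries a copy of $X$.

For $xy\in E(X)$ and $p\in[n-1]$, the edges $(x,p)(y,p)$ and $(x,p+1)(y,p+1)$ form a cycle with the two subpaths of the rows between them. We call this cycle a \emph{cell} of $xy$. We complete $G$ by triangulating every cell as follows.
\begin{itemize}
\item If $x\in U$ and $y\in W$, add $(x,p)(y,p+\frac12)$, $(x,p+\frac12)(y,p+\frac12)$, and $(x,p+\frac12)(y,p+1)$.
\item If $x=u_e$ and $y=w_e$, add $(x,p)(y,p+1)$.
\item If $x$ is old and $y\in U_1\cup W_1$, join $(x,p+\frac12)$ to $(y,p)$ and to $(y,p+1)$.
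\item If $x$ is old and $y\in U_2\cup W_2$, join $(y,p)$ to $(x,p+\frac12)$ and to $(x,p+1)$.
\end{itemize}

\begin{lemma}\label{le:G}
The graph $G$ has maximum degree at most $7$ and $\sn(G)\le3$.
\end{lemma}

\begin{proof}
Every vertex has at most two neighbors in its own row. If $x$ is new, then $(x,p)$ has at most three neighbors in an old row and at most two in another new row. If $x$ is old, then $(x,p)$ has at most two neighbors in another old row. It also has at most $1+2$ neighbors in new rows if $p$ is an integer, and at most $2+1$ otherwise. Hence all degrees are at most $7$.

Take the layout of Lemma~\ref{le:X}(a) and replace every vertex with its row. List the rows of one side of the bipartition of $X$ forward and the other rows backward. The edges within rows join consecutive vertices and can go in any stack. Assign the edges between the rows of $x$ and $y$ to the stack of $xy$. No two of them have the form $(x,p)(y,q)$ and $(x,p')(y,q')$ with $p<p'$ and $q>q'$. By Observation~\ref{ob:reverse}, they do not cross. Finally, distinct edges of $X$ in the same stack are vertex-disjoint and do not cross, so the corresponding edges of $G$ do not cross either.
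\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:G}, it remains to bound $s=\sn(G\cart G)$ from below. Since $|V(G)|\le2mn\in O(k^6)$, it suffices to show that $s\ge k^{\Omega(1)}$. We may therefore assume that $s\le k^{1/4}$.

Let $V_0=V(X)\times[n]$. The vertices in $V_0\times V_0$ are the \emph{main} vertices of $G\cart G$; there are $N=m^2n^2$ of them. For $z\in V_0$, we call $G\times\{z\}$ a \emph{$1$-fiber} and $\{z\}\times G$ a \emph{$2$-fiber}. For each $i\in\{1,2\}$, there are $mn$ pairwise disjoint $i$-fibers, and each main vertex lies in exactly one layer of exactly one of them. A $1$-fiber and a $2$-fiber share exactly one vertex.

Fix an $s$-stack layout of $G\cart G$. This graph has at most $4N$ vertices, so we can cut its order into $b\le5N/F$ blocks with at most $F$ vertices each. A fiber is \emph{good} if it contains at most $\beta m/3$ spread triangles.

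\begin{claim}\label{cl:good}
For each $i\in\{1,2\}$, at most $mn/20$ of the $i$-fibers are not good.
\end{claim}

\begin{proof}
The vertices of a triangle of $G\cart G$ agree in one coordinate. Hence each vertex lies in at most $2\binom72=42$ triangles. Every spread triangle meets a member of a maximal family of vertex-disjoint spread triangles. By Lemma~\ref{le:blocks}(b), there are thus at most $126s^3b\le630s^3N/F$ spread triangles. The number of $i$-fibers that are not good is then at most
\[
\frac{630s^3N/F}{\beta m/3}=\frac{1890s^3}{\beta k}\cdot mn .
\]
This is at most $mn/20$, because $s\le k^{1/4}$ and $k$ is large.
\end{proof}

A block is \emph{persistent} for a fiber if it meets all $n$ layers of that fiber. Since a layer has $m$ vertices, at most $m$ blocks are persistent for any given fiber.

\begin{claim}\label{cl:persistent}
In each layer of a good fiber, at least $\beta m/3$ vertices lie in blocks that are persistent for the fiber.
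\end{claim}

\begin{proof}
Identify the fiber with $G$ and fix $p\in[n]$. Let $R$ be the set of all $x\in V(X)$ such that $(x,p)$ lies in a persistent block. For each edge of $X$ that has a cell containing a spread triangle, select one end, and let $D$ be the set of the selected vertices. A triangle in a cell of $xy$ meets exactly the rows of $x$ and $y$, so $|D|\le\beta m/3$. Let $X'=X-(D\cup R)$. If no vertex remains, we are done.

Let $\pi$ send each vertex to its block. Then $\pi$ sends every edge, and every triangle that is not spread, to a vertex or an edge of the block graph. We extend $\pi$ linearly to these edges and to the interiors of these triangles.

Consider a closed walk $\omega$ in $X'$. For $q\in[n]$, let $\omega_q$ be the image under $\pi$ of the copy of $\omega$ in layer $q$. No cell of an edge of $\omega$ contains a spread triangle, so $\pi$ is defined on all these triangulated cells. The cells between layers $q$ and $q+1$ therefore provide a free homotopy between $\omega_q$ and $\omega_{q+1}$ in the block graph. Suppose that $\omega_p$ is not contractible. By (T1), some block lies on all of $\omega_1,\dots,\omega_n$. This block is persistent and contains $(x,p)$ for some vertex $x$ of $\omega$, although $\omega$ avoids $R$. Hence $\omega_p$ is contractible.

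Let $X''$ be a largest component of $X'$. By (T2), the map $x\mapsto\pi(x,p)$ on $X''$ lifts to a map onto a finite tree $T$. Adjacent vertices of $X''$ go to equal or adjacent nodes of $T$. Choose a weighted centroid of $T$, that is, a node $\tau$ such that each component of $T-\tau$ receives at most half of the vertices of $X''$. Let $Z$ be the preimage of $\tau$. The vertices $(x,p)$ with $x\in Z$ lie in one block, so $|Z|\le F\le m/k\le\beta m/3$.

Each component of $X''-Z$ is mapped into one component of $T-\tau$, and hence has at most $m/2$ vertices. The other components of $X'$ also have at most $m/2$ vertices. Thus $D\cup R\cup Z$ is a separator of $X$. By Lemma~\ref{le:X}(c), we get $|R|\ge\beta m-|D|-|Z|\ge\beta m/3$.
\end{proof}

Claim~\ref{cl:persistent} concerns only a small fraction of the vertices, and the sets it yields for the $1$-fibers and for the $2$-fibers might be disjoint. We now enlarge them, using the expansion of $X$ and the sparsity of the block graph. Let $\rho=\rho(\beta/3)$ and $C=400\cdot3^{\rho+1}$.

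\begin{claim}\label{cl:cover}
There is a set $S$ of at least $N/2$ main vertices such that, in each fiber, the vertices of $S$ lie in at most $m(Cs+1)^\rho$ blocks.
\end{claim}

\begin{proof}
A block is \emph{busy} if its degree in the block graph exceeds $Cs$. By Lemma~\ref{le:blocks}(a), at most $4b/C$ blocks are busy. Together they contain at most $20N/C$ vertices.

For a main vertex $v$ and $i\in\{1,2\}$, let $B_i(v)$ be the ball of radius $\rho$ around $v$ within its layer of its $i$-fiber. Let $S$ consist of the main vertices $v$ such that, for both $i=1$ and $i=2$:
\begin{enumerate}
\item[(i)] the $i$-fiber of $v$ is good;
\item[(ii)] $B_i(v)$ meets a block that is persistent for this fiber; and
\item[(iii)] $B_i(v)$ meets no busy block.
\end{enumerate}
Fix $i$. By Claim~\ref{cl:good}, at most $N/20$ main vertices violate (i). By Claim~\ref{cl:persistent} and Lemma~\ref{le:X}(b), fewer than $\beta m/3<m/20$ vertices of each layer of a good fiber violate (ii). This excludes at most $N/20$ further vertices. At most $3^{\rho+1}\cdot20N/C=N/20$ main vertices violate (iii). Hence $|S|\ge N-6N/20\ge N/2$.

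By (ii) and (iii), the block of a vertex of $S$ can be reached from a persistent block of its $i$-fiber by a walk of length at most $\rho$ in the block graph that avoids the busy blocks. There are at most $m$ persistent blocks, and at most $(Cs+1)^\rho$ blocks can be reached in this way from each of them.
\end{proof}

For a block $I$, let $r_i(I)$ be the number of $i$-fibers that meet $I\cap S$. By Claim~\ref{cl:cover},
\[
\sum_I r_i(I)\le mn\cdot m(Cs+1)^\rho=\frac Nn(Cs+1)^\rho\qquad\text{for }i=1,2.
\]
We have $|I\cap S|\le F$. We also have $|I\cap S|\le r_1(I)r_2(I)$, since a main vertex is determined by its two fibers. Therefore
\[
\frac N2\le\sum_I|I\cap S|\le\sum_I\sqrt{F\,r_1(I)r_2(I)}\le\sqrt F\sum_I\frac{r_1(I)+r_2(I)}2\le\frac{\sqrt F}{n}\,N(Cs+1)^\rho .
\]
As $\sqrt F/n=1/\sqrt k$, we obtain $(Cs+1)^\rho\ge\sqrt k/2$. Thus $s\in\Omega(k^{1/(2\rho)})$, and the theorem follows.
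\end{proof}

\section{Factors of Unbounded Degree}\label{se:unbounded}

We now allow one factor to contain arbitrarily large stars. Part (a) of the next theorem extends the construction of Bernhart and Kainen~\cite{BK}, and part (b) is its converse.

\begin{theorem}\label{th:stars}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] If $G$ is a subgraph of $Q\boxtimes K_c$ with $Q$ bipartite, then $\sn(G\cart H)\le c\cdot\sn(H)+c^2(\dsn(Q)+1)$ for every graph $H$.
\item[(b)] If $\sn(G\cart H)\le s$ for every star $H$, then $G$ is a subgraph of $Q\boxtimes K_s$ for some bipartite graph $Q$ with $\dsn(Q)\le s$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume that $G=Q\boxtimes K_c$. Fix layouts attaining $\dsn(Q)$ and $\sn(H)$. Order the vertices $(x,i,h)\in V(Q)\times[c]\times V(H)$ first by $x$, then by $h$, and then by $i$. Here the order of $H$ is reversed if $x$ is on the second side of $Q$.

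For each $i$, the edges $(x,i,h)(x,i,h')$ fit in $\sn(H)$ stacks. For each pair $(i,j)$, the edges $(x,i,h)(x,j,h)$ lie in disjoint intervals and fit in one stack. Finally, for each pair $(i,j)$ and each stack $M$ of $Q$, use one stack for the edges $(x,i,h)(y,j,h)$ with $xy\in M$ and $x$ on the first side. They do not cross, by Observation~\ref{ob:reverse} and since $M$ is a crossing-free matching.

(b) Consider an $s$-stack layout of $G\cart H$, where $H$ is a sufficiently large star with center $0$ and numbered leaves. Color each pair of leaves $i<j$ with the relative order of the vertices in $V(G)\times\{i,j\}$, the stacks of the edges of $G\times\{i\}$, and the stacks of the edges $(u,0)(u,i)$. By Ramsey's theorem, there are five leaves all of whose pairs have the same color. Rename the first four as $1,2,3,4$ and write $u_i$ for $(u,i)$. The four copies of $G$ are laid out identically, and the stack of $u_0u_i$ does not depend on $i\in[4]$.

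Each sequence $u_1,\dots,u_4$ is \emph{increasing} or \emph{decreasing}. The \emph{hull} of $u$ is the smallest interval containing this sequence. Consider distinct vertices $u$ and $v$ of $G$. The comparison between $u_i$ and $v_j$ is the same for all $i<j$, and is the same for all $i>j$. There are thus two cases.
\begin{itemize}
\item The two comparisons agree, say $u_i\prec v_j$ for all $i\ne j$. Since $u_2$ precedes $u_1$ or $u_3$, we get $u_2\prec v_2$, and hence $u_i\prec v_i$ for all $i$. The hulls of $u$ and $v$ are disjoint.
\item The two comparisons differ. Then $u_i\prec v_j$ holds either exactly for $i<j$ or exactly for $i>j$, where $i\ne j$. The vertices $u$ and $v$ are both increasing or both decreasing, and their hulls intersect. We say that they \emph{interleave}.
\end{itemize}
Suppose that $v$ interleaves with two distinct vertices $u$ and $w$, say all increasing. Then $u_1\prec v_2\prec w_3$ and $w_1\prec v_2\prec u_3$, so $u$ and $w$ interleave as well. Thus interleaving partitions $V(G)$ into classes. The hulls in a class form an interval, and the intervals of different classes are disjoint.

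If $u$ and $v$ interleave, the disjoint paths $(u_1,u_0,u_3)$ and $(v_2,v_0,v_4)$ have alternating ends, so two of their edges cross. The two paths therefore use different stacks. It follows that every class has at most $s$ vertices. Let $Q$ be the graph on the classes in which two classes are adjacent if an edge of $G$ joins them. Then $G$ is a subgraph of $Q\boxtimes K_s$.

If an edge $uv$ joins different classes, then $u_1v_1$ and $u_2v_2$ are in the same stack. By Observation~\ref{ob:reverse}, one class is increasing and the other is decreasing. Hence $Q$ is bipartite. Order the classes by their intervals, and give each edge of $Q$ the stack of one edge of $G$ that defines it. This is an $s$-stack layout of $Q$.

Suppose that two distinct edges $AB$ and $AB'$ of $Q$ are in the same stack. Let $uv$ and $u'v'$ be the chosen edges of $G$, with $u,u'\in A$. Then $u'_2$ lies between $u_1$ and $u_3$, whereas $v'_2$ lies outside the intervals of $A$ and $B$. Hence $u'_2v'_2$ crosses $u_1v_1$ or $u_3v_3$, a contradiction. Thus $\dsn(Q)\le s$.
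\end{proof}

Since each factor is a subgraph of the product, we obtain the following.

\begin{corollary}\label{co:classes}
Let $\mathcal G$ and $\mathcal H$ be non-empty graph classes, where $\mathcal H$ has unbounded maximum degree. The products $G\cart H$ with $G\in\mathcal G$ and $H\in\mathcal H$ have bounded stack number if and only if $\mathcal H$ has bounded stack number and, for some constant $c$, every $G\in\mathcal G$ is a subgraph of $Q\boxtimes K_c$ for a bipartite graph $Q$ with $\dsn(Q)\le c$.
\end{corollary}

A graph of bounded treewidth and bounded degree is a subgraph of $Q\boxtimes K_c$, where $Q$ is a forest and $c$ is bounded~\cite{DO}. After deleting its unused edges, $Q$ has bounded degree. By Theorem~\ref{th:stars}(a), the graphs in Theorem~\ref{th:main} thus cannot have bounded treewidth. In particular, their three stacks cannot be reduced to one.

\section{Upper and Lower Bounds for Hamming Graphs}\label{se:hamming}

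Lemma~\ref{le:blocks} also applies to products of many small factors. For $q\ge3$, let
\[
\lambda_q=\left(\lfloor q/2\rfloor^{\lfloor q/2\rfloor}\lceil q/2\rceil^{\lceil q/2\rceil}\right)^{1/q}.
\]
Note that $\lambda_q=q/2$ for even $q$, and that $\lambda_3=4^{1/3}$.

\begin{theorem}\label{th:hamming}
For every fixed $q\ge3$, the stack number of $K_q^d$ is in $\Omega(d^{-1/3}\lambda_q^{d/3})$ and in $O(d\,\lceil q/2\rceil^{d/3})$.
\end{theorem}

\begin{proof}
\textbf{Lower bound.} Let $d$ be large, $N=q^d$, and $F=\lfloor\lambda_q^d/2\rfloor$. Cut the order of an $s$-stack layout into at most $2N/F$ blocks with at most $F$ vertices each. A \emph{line} in direction $i$ is a clique obtained by varying only the $i$-th coordinate. The $N/q$ lines in one direction are disjoint, and a line that meets three blocks contains a spread triangle. By Lemma~\ref{le:blocks}(b), such lines form a fraction of at most $\eta=2qs^3/F$ of the lines in each direction.

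Let $x$ be a uniformly random vertex and let $I$ be its block. As in the proof of Han's inequality~\cite{Han}, the chain rule for the entropy $\mathrm H$ gives
\[
\log F\ge \mathrm H(x\mid I)=\sum_{i=1}^d \mathrm H(x_i\mid x_1,\dots,x_{i-1},I)\ge\sum_{i=1}^d \mathrm H\bigl(x_i\mid (x_j)_{j\ne i},I\bigr).
\]
The $i$-th term on the right is an average of non-negative quantities, one for each line in direction $i$. A line that the blocks split into parts of sizes $a$ and $q-a$, possibly with $a=0$, contributes $\frac1q\bigl(a\log a+(q-a)\log(q-a)\bigr)$. By convexity, this is at least $\log\lambda_q$. Hence
\[
d\log\lambda_q-1\ge\log F\ge(1-\eta)\,d\log\lambda_q .
\]
It follows that $\eta\ge1/(d\log\lambda_q)$, that is, $s^3\ge F/(2qd\log\lambda_q)$.

\textbf{Upper bound.} Let $t=\lceil q/2\rceil$. It suffices to lay out $K_{2t}^d$, on the symbols $0,\dots,2t-1$. For a vertex $x$, write $x_i=tp_i+y_i$ with $p_i\in\{0,1\}$ and $0\le y_i<t$. We associate three objects with $x$.
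\begin{itemize}
\item Its \emph{pattern} is $p=(p_1,\dots,p_d)$.
\item Its \emph{color} is $c=\sum_i x_i\bmod 2t$. Adjacent vertices have different colors.
\item Its \emph{address} $v\in\{0,\dots,R-1\}^3$, where $R=t^{\lceil d/3\rceil}$, is obtained by cutting $y_1,\dots,y_d$ into three strings of length at most $\lceil d/3\rceil$ and reading each string in base $t$.
\end{itemize}
The pattern and the address together determine $x$. For each color $c$, define the integer linear forms
\[
f_c(v)=c^2v_1+2cv_2+v_3\qquad\text{and}\qquad g_c(v)=cv_1+v_2 .
\]

Order the patterns as in the reflected Gray code: list the patterns of length $d-1$ with $0$ appended, and then list them in reverse with $1$ appended. By induction, for each $i$, the pairs of patterns that differ only in bit $i$ form a crossing-free matching. Order the vertices first by pattern, then by color $c$, and then lexicographically by $(f_c(v),g_c(v),v_1)$, which determines $v$. The vertices with a given pattern and color form an interval, called a \emph{group}.

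Consider an edge that changes the $i$-th symbol from $a$ to $a'>a$. Let $c$ and $v$ be the color and the address of the end with symbol $a$, and let $c'$ be the color of the other end. The \emph{type} of the edge is $(i,a,a',c)$ and its \emph{label} is $f_c(v)+f_{c'}(v)$. There are $O(d)$ types and $O(R)$ labels. We use one stack for each combination of a type and a label.

The type determines $c'$ and the difference between the addresses of the two ends. Moreover, the pairs of groups joined by edges of one type are pairwise disjoint and do not alternate. It thus suffices to consider two edges of the same type and label between the same two groups. Their addresses differ by the same vector $w\ne0$ in both groups, and $f_c(w)=-f_{c'}(w)$. If this value is non-zero, the ends appear in opposite orders in the two groups. Otherwise, the identity $f_{c'}-f_c=(c'-c)(g_c+g_{c'})$ gives $g_c(w)=-g_{c'}(w)$. This value is non-zero, since $g_c(w)=g_{c'}(w)=f_c(w)=0$ would imply $w=0$. The orders are again opposite. By Observation~\ref{ob:reverse}, the two edges do not cross.
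\end{proof}

Since $\frac19\log_34>0.140$ and $\frac13\log_32<0.211$, we obtain the following.

\begin{corollary}\label{co:ternary}
The stack number of the $N$-vertex ternary hypercube is in $\Omega(N^{0.140})$ and in $O(N^{0.211})$.
\end{corollary}

\section{Conclusions and Open Problems}

We showed that the Cartesian product does not preserve bounded stack number, even when both factors have bounded degree. We also characterized the products of bounded stack number that have a factor of unbounded degree, and found the exponential growth rate of the stack number of Hamming graphs over even alphabets. Our results leave the following questions open.
\begin{itemize}
\item Does Theorem~\ref{th:main} hold for $2$-stack graphs? In particular, does the Cartesian product of two triangulated grids have bounded stack number? Our proof needs factors that contain expanders.
\item Can the maximum degree in Theorem~\ref{th:main} be reduced below $7$? How large can the exponent $\gamma$ be?
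\item What is the exponent of the stack number of the ternary hypercube? By Theorem~\ref{th:hamming}, it lies between $\frac29\log_32$ and $\frac13\log_32$.
\end{itemize}

\end{document}
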